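\documentclass[10pt,twoside]{amsart}

\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{lemma}{Lemma}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\ra}{\rightarrow}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fv}{\mathfrak{v}}
\newcommand{\Tors}{\mathrm{Tors}}

\begin{document}

\title{Rational Blow Downs from a Single Grading of Heegaard-Floer Homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

The rational blow down of R. Fintushel and R. Stern, \cite{Fint}, and its generalization by J. Park, \cite{Park}, trade a negative definite plumbing in a four manifold for a rational homology ball while keeping control of the Seiberg-Witten invariants. In \cite{Robe}, L. Roberts proved a general theorem of this kind for the Ozsv\'ath-Szab\'o invariant $\Phi$. He allows any negative definite piece $W$ which is \emph{sleek}, and he allows its boundary $Y$ to have reduced Floer homology, provided this lies in gradings below $-1$.

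Roberts' proof rests on an isomorphism $T_W$, modelled on \cite{Plum}, between $HF^+(-Y)$ and a module of functions on characteristic covectors. With it he finds a $Spin^c$ structure on $W$ whose map is non-zero on the bottom of the tower, and argues that the image is primitive. He then dualizes to $HF^-(Y)$, rules out a reduced term, and compares the answer with a separate analysis of the maps of the ball.

This paper gives a proof which needs neither $T_W$, nor duality, nor a splitting into a tower and a reduced part. The ball and $W$ each determine an element of $HF^-(Y)$ in grading $-2$. Both elements map to generators of the infinite cyclic group $HF^\infty_{-2}(Y)$, and the hypothesis on reduced homology makes this map injective. So they agree up to sign. Apart from the formal properties of cobordism maps, the only input is Ozsv\'ath and Szab\'o's result on $HF^\infty$ and $d$ for negative definite manifolds, \cite{AbsG}, whose case of a rational homology ball is also the starting point of \cite{Robe}. The argument weakens both of the Floer theoretic hypotheses of the theorem.

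The idea has close precedents. When $Y$ is an $L$-space, Roberts notes in Sections 1 and 2 of \cite{Robe} that the isomorphism on $HF^\infty$ lets one exchange negative definite pieces. M. Michalogiorgaki, \cite[Theorem 1]{Mich}, proves the analogous statement for monopole $L$-spaces by identifying the long exact sequence of $Y$ with that of $S^3$. Neither argument covers non-zero reduced homology. For cork twists, the observation that two relative monopole invariants differ by a reduced class appears in the work of J. Lin, D. Ruberman and N. Saveliev, \cite[Section 8]{LRS}, and R. Ladu, \cite{Ladu1}. In \cite[Proposition 3.2]{Ladu2}, Ladu uses the fact that this difference lies in a single grading. Lemma \ref{lem:compare} below is the same mechanism, applied to two different fillings. What we add is that it proves Roberts' theorem in full.

The operation in question is the following.

\begin{defn}\cite{Robe}
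Let $B$ be a rational homology ball in a closed four manifold $X_B$. Put $Y=\partial B$ and $X_0 = X_B - \mathrm{int}\,B$. For a negative definite $W$ with $\partial W = Y$, and $\varphi\in\mathrm{Diff}^+(Y)$, the \emph{blow up} of $X_B$ is $X_C = X_0\cup_\varphi W$.
\end{defn}

Section 1 states what we use from Ozsv\'ath and Szab\'o and compares the two fillings. Section 2 proves the theorem. Sections 3 and 4, which the proof does not need, treat the remaining $Spin^c$ structures and give an example outside the original hypotheses. The appendix derives the standard gluing formula, also used in \cite{Robe}, from the definition of $\Phi$. All manifolds are smooth, compact, connected and oriented. As in \cite{Smoo} and \cite{Robe}, coefficients are in $\Z$, and cobordism maps and $\Phi$ are defined up to an overall sign.

\section{Heegaard-Floer Results for Negative Definite Fillings}

Let $Y$ be a rational homology sphere and $\fs\in Spin^c(Y)$. In the exact sequence
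$$
\cdots \ra HF^\infty_{k+1}(Y,\fs)\stackrel{\pi}{\ra} HF^+_{k+1}(Y,\fs)\ra HF^-_{k}(Y,\fs)\stackrel{\iota}{\ra} HF^\infty_{k}(Y,\fs)\ra\cdots
$$
the cokernel of $\pi$ is, by definition, $HF^+_{red}(Y,\fs)$. Therefore
\begin{equation}\label{eqn:inj}
\iota \text{ is injective in grading } k \quad\text{if}\quad HF^+_{red}(Y,\fs) \text{ is zero in grading } k+1.
\end{equation}

By a \emph{filling} of $(Y,\fs)$ we mean a four manifold $V$ with $\partial V=Y$ and $b_1(V)=b_2^+(V)=0$, together with a $Spin^c$ structure $\fv$ extending $\fs$. Deleting a ball makes $V$ a cobordism from $S^3$ to $Y$. By \cite{Smoo}, its maps $F^-_{V,\fv}$ and $F^\infty_{V,\fv}$ commute with $\iota$ and $U$, and shift the grading by
$$
\Delta(V,\fv)=\frac{c_1(\fv)^2+b_2(V)}{4}.
$$
This is $0$ when $V$ is a rational homology ball. Let $\Theta$ generate $HF^-_{-2}(S^3)$, so that $\iota\Theta$ generates $HF^\infty_{-2}(S^3)\cong\Z$, and set
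$$
x(V,\fv)=F^-_{V,\fv}(\Theta)\in HF^-(Y,\fs).
$$

\begin{prop}\cite{AbsG}\label{prop:OS}
For every filling $(V,\fv)$ of $(Y,\fs)$:
\begin{enumerate}
\item $F^\infty_{V,\fv}:HF^\infty(S^3)\ra HF^\infty(Y,\fs)$ is an isomorphism;
\item $\Delta(V,\fv)\leq d(Y,\fs)$, and $d(Y,\fs)=0$ if $V$ is a rational homology ball.
\end{enumerate}
\end{prop}

The second item is Theorem 9.6 and Proposition 9.9 of \cite{AbsG}. The first is established in the proof of that Theorem 9.6, and is restated in the survey \cite{Surv}.

\begin{defn}\cite{Unkn}
A four manifold $W$ with $\partial W=Y$ and $b_1(W)=b_2^+(W)=0$ is \emph{sharp} if every $\ft\in Spin^c(Y)$ has an extension $\fv$ to $W$ with $\Delta(W,\fv)=d(Y,\ft)$.
\end{defn}

{\bf Note:} A sleek manifold, in the sense of \cite{Robe}, is a negative definite $W$ built from $B^4$ by attaching two handles along unknots, with rational homology sphere boundary, which satisfies two conditions. One is that $d(Y,\ft)$ is the maximum of $\Delta(W,\fv)$ over the extensions $\fv$ of $\ft$, for every $\ft$. The other is that $T_W$ is a graded isomorphism. Such a $W$ is simply connected, and the first condition says that it is sharp. We will not need the second.

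\begin{lemma}\label{lem:compare}
Suppose $HF^+_{red}(Y,\fs)$ is zero in grading $-1$. If $(V_1,\fv_1)$ and $(V_2,\fv_2)$ are fillings of $(Y,\fs)$ with $\Delta=0$, then $x(V_1,\fv_1)=\pm\, x(V_2,\fv_2)$.
\end{lemma}

{\bf Proof:} Both elements have grading $-2$. By Proposition \ref{prop:OS}(1), the group $HF^\infty_{-2}(Y,\fs)$ is infinite cyclic, and each of
$$
\iota\, x(V_i,\fv_i)=F^\infty_{V_i,\fv_i}(\iota\Theta),\qquad i=1,2,
$$
generates it. Two generators of $\Z$ agree up to sign, and $\iota$ is injective in grading $-2$ by (\ref{eqn:inj}). $\Diamond$

\section{The Invariant of a Blow Up}

\begin{thm}\label{thm:main}
Let $X_B$ be a closed four manifold with $b_2^+(X_B)>1$, and let $\fu\in Spin^c(X_B)$. Let $B\subset X_B$ be a codimension $0$ rational homology ball, bounded by the rational homology sphere $Y$, and put $\fs=\fu|_Y$. Assume that
\begin{enumerate}
\item $HF^+_{red}(Y,\fs)$ is zero in grading $-1$;
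\item $Y$ is the oriented boundary of a sharp four manifold $W$.
\end{enumerate}
Then for every $\varphi\in\mathrm{Diff}^+(Y)$ the structure $\fu_0=\fu|_{X_0}$ has an extension $\fu_C$ to $X_C=X_0\cup_\varphi W$ with
$$
\Phi_{X_B,\fu}=\pm\,\Phi_{X_C,\fu_C}.
$$
\end{thm}

{\bf Note:}
\begin{enumerate}
\item The main theorem of \cite{Robe} (Theorem 2 in the arXiv version) has this conclusion. It assumes that all of $HF^+_{red}(Y,\fs)$ lies in gradings below $-1$ and that $W$ is sleek, so it is a special case. So is its variant in which $T_W$ is an isomorphism only on the even part of $HF^+(-Y)$.
\item The equality is one of maps on $\A=\Z[U]\otimes\Lambda^*(H_1(X_0;\Z)/\Tors)$. The appendix identifies $\A$ with the domain of both invariants.
\end{enumerate}

{\bf Proof:} Since $\fs$ extends over $B$, Proposition \ref{prop:OS}(2) gives $d(Y,\varphi^*\fs)=d(Y,\fs)=0$. As $W$ is sharp, $\varphi^*\fs$ has an extension $\fv$ to $W$ with $\Delta(W,\fv)=0$. Identify $\partial W$ with $Y$ by $\varphi$. Then $(B,\fu|_B)$ and $(W,\fv)$ are both fillings of $(Y,\fs)$ with $\Delta=0$, and Lemma \ref{lem:compare} gives
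$$
x(B,\fu|_B)=\pm\, x(W,\fv).
$$
Let $\fu_C$ be obtained by gluing $\fu_0$ to $\fv$. By the gluing formula, Lemma \ref{lem:glue}, for all $a\in\A$,
$$
\Phi_{X_B,\fu}(a)=\pm\Psi\big(a\otimes x(B,\fu|_B)\big)=\pm\Psi\big(a\otimes x(W,\fv)\big)=\pm\Phi_{X_C,\fu_C}(a),
$$
with signs independent of $a$. $\Diamond$

{\bf Note:} The proof shows that \emph{every} extension $\fv$ with $c_1(\fv)^2=-b_2(W)$ will do, so there is no need to search among them.

{\bf Note:} We applied Proposition \ref{prop:OS}(1) to both $B$ and $W$, whereas the proof in \cite{Robe} applies it only to $B$. For sleek $W$ the second application can be replaced by a few lines, which shorten Roberts' own use of $T_W$. The case of $B$, together with (\ref{eqn:inj}), shows that $HF^-_{-2}(Y,\fs)$ is infinite cyclic with generator $x(B,\fu|_B)$. The target of $T_W$ consists of the finitely supported functions $\phi:Spin^c(W)\ra HF^+(S^3)$ satisfying certain relations $U^n\phi(\fv')=\phi(\fv)$. In each relation $\fv'|_Y=\fv|_Y$ and $2n=\Delta(W,\fv')-\Delta(W,\fv)\geq 0$. Let $\phi$ send the extensions of $\fs$ with $\Delta=0$ to the generator in grading $0$, and everything else to zero. No extension of $\fs$ has $\Delta>0$, so $\phi$ satisfies the relations, and hence $\phi=T_W(\xi)$ for some $\xi\in HF^+(-Y)$. Since $T_W(\xi)(\fv)=F^+_{W,\fv}(\xi)$, the duality theorem of \cite{Smoo} gives $\langle\xi,x(W,\fv)\rangle=\pm1$ for the $\fv$ chosen in the proof. Thus $x(W,\fv)$ is also a generator.

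\section{The Remaining $Spin^c$ Structures}

The same comparison can be made in a lower grading. The result contains the formula of \cite[Section 5]{Robe}, where $HF^+_{red}(Y,\fs)=0$ and the homology of $W$ is carried by spheres.

\begin{prop}
Let $X_B$, $\fu$, $B$ and $\fs$ be as in Theorem \ref{thm:main}, without assumptions (1) and (2). Let $(W,\fv)$ be any filling of $(Y,\fs)$, and let $\fu_C$ be obtained by gluing $\fu_0$ to $\fv$. Then $\Delta(W,\fv)=-2m$ for an integer $m\geq0$. If $HF^+_{red}(Y,\fs)$ is zero in grading $-1-2m$, then
$$
\Phi_{X_C,\fu_C}(a)=\pm\,\Phi_{X_B,\fu}(U^m\cdot a)\qquad\text{for all } a\in\A.
$$
\end{prop}

{\bf Proof:} Proposition \ref{prop:OS}, applied to $B$, shows that $HF^\infty(Y,\fs)$ lies in even gradings and that $d(Y,\fs)=0$. Applied to $W$, it then shows that $\Delta(W,\fv)$ is even and at most $0$. Both $x(W,\fv)$ and $U^m x(B,\fu|_B)$ map to generators of $HF^\infty_{-2-2m}(Y,\fs)\cong\Z$. By (\ref{eqn:inj}) they agree up to sign. Now use Lemma \ref{lem:glue}. $\Diamond$

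\section{An Example}

Let $Y$ be $-1$ surgery on the figure eight knot, and let $W$ be the trace of the surgery. Up to orientation $Y$ is $\Sigma(2,3,7)$, so it bounds a rational homology ball $B$, \cite{Ball}. The knot is amphichiral, so $-Y$ is its $+1$ surgery. By \cite{AbsG}, $d(-Y)=0$ and $HF^+_{red}(-Y)$ is a copy of $\Z$ in grading $-1$. Reversing orientation, $d(Y)=0$ and $HF^+_{red}(Y)$ is a copy of $\Z$ in grading $0$.

The intersection form of $W$ is $(-1)$, and the two structures with $c_1^2=-1$ have $\Delta=0$. Thus $W$ is sharp, and Theorem \ref{thm:main} applies to any $X_B\supset B$ with $b_2^+>1$. The theorem of \cite{Robe} does not, since the reduced homology lies above grading $-1$.

\appendix

\section{Gluing for the Four-Manifold Invariants}

We recall the definition of $\Phi$ from \cite{Smoo}. Let $X$ be closed with $b_2^+(X)>1$, and delete two balls to get a cobordism from $S^3$ to $S^3$. An \emph{admissible cut} is a three manifold $N$ dividing this cobordism into pieces $P_1$ and $P_2$ with $b_2^+(P_i)>0$, such that the Mayer-Vietoris coboundary vanishes on $H^1(N;\Z)$. The positivity of $b_2^+$ ensures that $F^-_{P_1}$ takes values in $HF^-_{red}(N)=\ker\iota$, and that $F^+_{P_2}$ factors through $HF^+_{red}(N)$. Let $\tau:HF^+_{red}(N)\ra HF^-_{red}(N)$ be the connecting isomorphism. When the one dimensional classes in $a$ are carried by $P_1$, the number $\Phi_{X,\fu}(a)$ is the coefficient of the grading $0$ generator of $HF^+(S^3)$ in
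$$
F^+_{P_2}\circ\tau^{-1}\circ F^-_{P_1}(a\otimes\Theta).
$$
Here each piece carries the restriction of $\fu$. Up to an overall sign, the result is independent of $N$.

Now let $X_0$, $\fu_0$ and $(Y,\fs)$ be as in Section 2. For a filling $(V,\fv)$ of $(Y,\fs)$, put $X_V=X_0\cup_Y V$. Since $H^1(Y;\Z)=0$, exactly one $Spin^c$ structure $\fu_0\#\fv$ on $X_V$ restricts to $\fu_0$ and $\fv$. The groups $H_1(Y;\Z)$ and $H_1(V;\Z)$ are finite and $b_2^+(V)=0$. The Mayer-Vietoris sequence therefore gives
$$
b_2^+(X_V)=b_2^+(X_0)=b_2^+(X_B)>1,\qquad H_1(X_V;\Z)/\Tors\cong H_1(X_0;\Z)/\Tors.
$$
So $\Phi_{X_V,\fu_0\#\fv}$ is defined, and its domain is $\A$.

\begin{lemma}\label{lem:glue}
There is a homomorphism $\Psi:\A\otimes_{\Z[U]}HF^-(Y,\fs)\ra\Z$ such that, for every filling $(V,\fv)$ of $(Y,\fs)$,
$$
\Phi_{X_V,\fu_0\#\fv}(a)=\pm\,\Psi\big(a\otimes x(V,\fv)\big),
$$
with a sign independent of $a\in\A$.
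\end{lemma}

{\bf Proof:} Choose a closed connected surface of positive square in the interior of $X_0$. Let $\nu$ be its tubular neighborhood and $N=\partial\nu$. Then $Z=X_0-\mathrm{int}\,\nu$ is a cobordism from $Y$ to $N$, and $P_2=\nu-B^4$ is a cobordism from $N$ to $S^3$. We have $b_2^+(P_2)=1$ and $b_2^+(Z)=b_2^+(X_0)-1>0$.

The Euler number of $\nu$ is non-zero, so the Gysin sequence shows that $H^1(P_2;\Z)\ra H^1(N;\Z)$ is onto. Hence the coboundary vanishes on $H^1(N;\Z)$, and $N$ is an admissible cut for every $X_V$, with $P_1=(V-B^4)\cup_Y Z$. Also, $H_1(Z;\Z)\ra H_1(X_0;\Z)$ is onto, and its kernel is generated by the fiber of $N$, which has finite order. So every $a\in\A$ is carried by $Z$.

Define $\Psi(a\otimes x)$ to be the coefficient of the grading $0$ generator in
$$
F^+_{P_2}\circ\tau^{-1}\circ F^-_{Z}(a\otimes x).
$$
This does not involve $V$. The composition law, \cite[Theorem 3.4]{Smoo}, writes the composite of two cobordism maps, compatibly with the action of $H_1$, as a signed sum of the maps of their union. The sum runs over the $Spin^c$ structures with the given restrictions. Along $Y$ there is just one, so
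$$
F^-_{P_1}(a\otimes\Theta)=\pm\,F^-_Z\big(a\otimes x(V,\fv)\big).
$$
Applying $F^+_{P_2}\circ\tau^{-1}$ gives the formula. $\Diamond$

\end{document}
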